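# Composition series and unitary constituents of principal series induced from Heisenberg parabolic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a quaternionic exceptional group of real rank four, a split group of type $E_6,E_7,E_8$, or an orthogonal group of real rank at least four. For the representations of $G$ induced from characters of the Heisenberg parabolic subgroup we determine, at every parameter, the lattice of submodules and the $K$-types of all composition factors. We also classify the unitarizable composition factors.

## 1. Introduction

### 1.1. The induced representations

Let $\mathfrak g$ be one of
$$\mathfrak f_{4(4)},\ \mathfrak e_{6(2)},\ \mathfrak e_{7(-5)},\ \mathfrak e_{8(-24)},\ \mathfrak e_{6(6)},\ \mathfrak e_{7(7)},\ \mathfrak e_{8(8)},\ \mathfrak{so}(d_1,d_2)\ \ (d_1,d_2\ge4).$$
Let $G$ be its connected adjoint group and $P=MAN$ the Heisenberg parabolic subgroup. The group $M$ acts on the center of $N$ by a character $\operatorname{sgn}$. We write $I(t,+)$ and $I(t,-)$ for the Harish-Chandra modules of
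$$\operatorname{Ind}_P^G(1\otimes e^\nu\otimes1),\qquad \operatorname{Ind}_P^G(\operatorname{sgn}\otimes e^\nu\otimes1),\qquad \nu=\rho_{\mathfrak g}+t.$$
They are unitary for $t\in i\mathbb R$. Since $I(-t,\varepsilon)$ is contragredient to $I(t,\varepsilon)$, we assume $\operatorname{Re}t\ge0$.

Zhang [Z] computed the Lie algebra action on these modules (with $d_1=4$ in the orthogonal case) and studied their reducibility and complementary series. He left the composition series open, the obstacle being the unbounded $K$-multiplicities. We solve this problem.

### 1.2. The main results and methods

Theorem 4.1 shows that every submodule is obtained by sums and intersections from sixteen explicit ones. The composition factors are pairwise inequivalent, and their $K$-multiplicities are counted by linear inequalities. Theorem 5.1 gives a uniform criterion for their unitarity, and Theorem 5.2 lists all the unitarizable ones.

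We realize the Lie algebra action by difference operators in one variable, and the submodules by polynomials of bounded degree times Gamma factors. The key step is a set of quadratic relations (Lemma 3.4). They force every subquotient to contain a $K$-type of multiplicity one in the induced representation. They also carry positivity from these $K$-types to all others.

Corollaries 4.6 and 5.3 correct three assertions in [Z, §6] (version of September 2023).

- For $\mathfrak e_{6(6)}$, reducibility occurs at odd $t$, and there is a complementary series. Indeed the trivial representation occurs at $t=11$.
- For $\mathfrak f_{4(4)}$, the modules $I(0,+)$ and $I(2,-)$ are irreducible, and there is a spherical complementary series $|t|<2$.
- The family $I(t,-)$ has a complementary series whenever $\rho_{\mathfrak g}$ is odd.

### 1.3. Earlier results

The closest work is [Z]. The linear factor in Theorem 3.1 comes from there, and rests on the Casimir technique of [BOO]. Our product formula uses Vretare's method [V], as do [Z22, Z, H]. Reading submodules from vanishing transition coefficients is the method of Howe and Tan [HT]. It was applied to other series with multiplicities by Lee and Loke [LL].

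Heisenberg parabolic induction is studied for Hermitian groups in [Z22, FWZ], for $G_{2(2)}$ in [FHWZ], and for $SL(n,\mathbb R)$ in [H]. Those papers find reducibility points, complementary series and particular subrepresentations. For $p$-adic groups of type $E$, see [HS].

Many representations in Theorem 5.2 are known to be unitary, among them the quaternionic representations of Gross and Wallach [GW] and the minimal representations of [BK]. The new content is the full module structure and the completeness of the list.

### 1.4. Organization

Section 2 describes the $K$-types and Section 3 the Lie algebra action. Composition series are found in Section 4 and unitary constituents in Section 5. The appendix contains the product formula and a table.

## 2. The $K$-types

### 2.1. The circle bundle

We use the setting of [Z, §§2–4]. Let $\mathfrak g=\mathfrak k+\mathfrak p$, let $\gamma$ be the highest weight of $\mathfrak p^{\mathbb C}$, and let $E=E_\gamma+E_{-\gamma}$ span $\mathfrak a$. Let $L_0\subset L_1$ be the stabilizers in $K$ of $E_\gamma$ and $\mathbb CE_\gamma$, and let $\chi$ be the character of $L_1$ on this line.

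The module $I(t)=I(t,+)\oplus I(t,-)$ consists of the $K$-finite functions on $K/L_0$. Its two summands are the eigenspaces of right translation by an element $w_0\in K\cap M$ exchanging $E_{\pm\gamma}$.

The space $K/L_1$ is Hermitian symmetric, of tube type and rank four. For $\mathfrak{so}(d_1,d_2)$ it is a product of two quadrics. Its strongly orthogonal roots satisfy $\gamma=\frac12\sum\beta_j$ and $(\beta_j,\beta_j)=2$. We identify $\mu\in\mathbb C^4$ with $\frac12\sum\mu_j\beta_j$.

The irreducible factors of $K/L_1$ partition $\{1,2,3,4\}$ into ordered *blocks*. The first index of a block is its *head*, and the last is its *end*. Let $\rho$ be the half sum of positive restricted roots. Along a block with root multiplicity $a$, the $\rho_j$ decrease in steps of $a$ down to $1$ (see Table 1). We have $\rho_{\mathfrak g}=1+\sum\rho_j$. Put $O=\{j:\rho_j\text{ odd}\}$.

Let $\Lambda$ be the set of $x=\mu+\rho$, where the $\mu_j\ge0$ are integers of equal parity, non-increasing along each block. Write
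$$m=\min\mu_j=\min x_j-1,\qquad |\mu|=\textstyle\sum\mu_j.$$
By Schlichtkrull's theorem [S], the sections of the line bundle $\chi^p$ contain exactly the $K$-types $W_\mu$ with $x\in\Lambda$, $|p|\le m$ and $p\equiv m\pmod 2$, each once. Thus $M_x=\operatorname{Hom}_K(W_\mu,I(t))$ has a basis $v_{-m},v_{-m+2},\dots,v_m$.

For a subquotient $X$, let $X_x$ be its multiplicity space and let $\operatorname{supp}X=\{x:X_x\neq0\}$. The set $\Lambda_0=\{m=0\}$ is the union of the *faces* $\Phi_j=\{x_j=1\}$, where $j$ runs over the ends.

### 2.2. Labels and patterns

We often renumber the indices, carrying the blocks along. We call $x$ *sorted* if $x_1\ge x_2\ge x_3\ge x_4$. Unit vectors are denoted by $e_j$.

A *label* is a pair $(x,q)$ with $|q|\le m$ and $q\equiv m\pmod2$. Its *sign* is $(-1)^{(|\mu|+m-q)/2}$. For sorted $x$ and $\tau\in\{\pm\}^3$, put
$$y_\tau=\tau_1x_1+\tau_2x_2+\tau_3x_3+\tau_1\tau_2\tau_3\,q.$$
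These eight numbers are $\pm y_0,\dots,\pm y_3$, where
$$y_0=y_{+++},\qquad y_1=y_{++-},\qquad y_2=y_{+-+},\qquad y_3=y_{+--}.$$
They have the parity of $\rho_{\mathfrak g}$, and
$$y_0>y_1\ge y_2\ge|y_3|,\qquad y_2\geq y_3+2. \tag{2.1}$$
The sign of the label determines $y_0$ modulo $4$, and conversely.

Call a number *high* if it lies in $t+2+4\mathbb Z_{\ge0}$, *low* if it lies in $t-2-4\mathbb Z_{\ge0}$, and *active* in either case.

The *pattern* $\mathcal J(x,q)$ is the following collection of subsets $J\subset\{1,2,3,4\}$.

- If $4\in J$, let $\tau_j=+$ exactly for $j\in J$. Then $J\in\mathcal J$ if and only if $y_\tau$ is high.
- If $4\notin J$, then $J\in\mathcal J$ if and only if $(J\setminus j)\cup4\in\mathcal J$ for some $j\in J\cap O$.

The subsets are understood in the original numbering. Equivalently, the pattern records three data:

- whether $y_0$ is high;
- the set of $j\ne4$ for which the form with a single minus sign at $j$ is high, enlarged by the minimal index if this set meets $O$;
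- the maximal index, if $y_3$ is high.

We identify $x\in\Lambda_0$ with the label $(x,0)$.

## 3. The Lie algebra action

### 3.1. Transition operators

For $\sigma\in\{\pm1\}^4$, put $s_\sigma=\sigma\cdot x+3$.

**Theorem 3.1.** *The action of $\mathfrak p^{\mathbb C}$ is given by maps $T_\sigma:M_x\to M_{x+\sigma}$, for $x,x+\sigma\in\Lambda$. With normalizations independent of $t$,*
$$T_\sigma v_p=\sum_{\delta=\pm1}(t+1+\sigma\cdot x-2\delta p)\prod_{\sigma_j=-1}\big(\delta(x_j-1)-p\big)\,v_{p+\delta}. \tag{3.1}$$
*The element $w_0$ acts by $v_p\mapsto(-1)^{|\mu|/2}v_{-p}$.*

Submodules are therefore the families of subspaces of the $M_x$ that are stable under all $T_\sigma$.

*Proof.* For $\xi\in\mathfrak p$, put $\omega(k)=\frac12(\xi,kE)$. Let $\{z_i\}$ be an orthonormal basis of $\mathfrak l_1^\perp\subset\mathfrak k$, and let $h=i\gamma^\vee$. Decomposing $k^{-1}\xi$ modulo $\mathfrak m+\mathfrak n$, as in [Z, §5.2], gives, in terms of right derivatives,
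$$\pi(\xi)f=\nu\omega f-2\sum(z_i\omega)(z_if)-\tfrac12(h\omega)(hf).$$
With $\mathcal P=-\sum z_i^2-\frac14h^2$, this equals
$$\nu\omega f+\mathcal P(\omega f)-\omega\mathcal Pf-(\mathcal P\omega)f.$$
By the Casimir formula, $\mathcal P$ acts on the image of $v_p$ by $\frac12\sum(x_j^2-\rho_j^2)-p^2$. Hence the component $(x,p)\to(x+\sigma,p+\delta)$ of $\pi(\xi)$ is $t+1+\sigma\cdot x-2\delta p$ times that of multiplication by $\omega$.

The function $\omega$ is a combination, with nonzero coefficients, of the two matrix coefficients $v_{\pm1}(\xi)$ of $\mathfrak p^{\mathbb C}$. Rescaling $v_p$ by $\zeta^p$, for a suitable $\zeta$, makes these coefficients equal. Proposition A.1 now gives (3.1).

Both $w_0$ and the stated involution commute with the $T_\sigma$, reverse $p$, and fix the constant function. For generic $t$, the nonzero coefficients in (3.1) connect all pairs $(x,p)$. So the two maps coincide. ∎

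### 3.2. Quadratic relations

Put
$$Q_\sigma=\tfrac12T_{-\sigma}T_\sigma,\quad u_\sigma=s_\sigma^2-t^2,\quad \pi_\sigma=\prod_j(1+\sigma_jx_j),\quad c_\sigma=\pi_\sigma\big(t^2-(s_\sigma-2)^2\big).$$

**Lemma 3.2.** *There are operators $R_0,R_1$ on $M_x$, independent of $\sigma$, such that $Q_\sigma=R_0+u_\sigma R_1+c_\sigma$. If $m=0$, then $Q_\sigma=c_\sigma$. If $\sigma,\sigma'$ differ in one place, then*
$$c_\sigma-c_{\sigma'}=\pi_{\sigma'}u_\sigma-\pi_\sigma u_{\sigma'}.$$

*Proof.* Write $s=s_\sigma$. By (3.1),
$$2Q_\sigma v_p=\sum_\delta\prod_j(x_j-1-\delta p)\big[(t-2-2\delta p)^2-s^2\big]v_{p+2\delta}+\sum_\delta\prod_j(1+\sigma_jx_j+\delta p)\big[t^2-(s-2-2\delta p)^2\big]v_p.$$
Put $A_1=\sum x_j^2$ and $A_2=\sum_{i<j}x_i^2x_j^2$. Half the coefficient of $v_p$ expands to
$$-4p^6+(t^2+s^2+2A_1-18)p^4+\big[\tfrac12(s^2+3-A_1)(t^2+3-A_1)+6A_1-2A_2-12\big]p^2+c_\sigma.$$
So, apart from $c_\sigma$, the dependence on $\sigma$ is affine in $s^2$. The last identity follows by substituting $s_{\sigma'}=s_\sigma-2\sigma_ix_i$, where $i$ is the place in which $\sigma,\sigma'$ differ. ∎

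**Lemma 3.3.** *An invariant Hermitian form on a subquotient induces forms $H$ on the multiplicity spaces satisfying*
$$H(T_\sigma f,T_\sigma f)=-\eta\,\sigma_1\sigma_2\sigma_3\sigma_4\,H(f,Q_\sigma f),\qquad \eta=\eta(x,\sigma)>0.$$

*Proof.* By Schur's lemma, $T_\sigma$ is adjoint to a nonzero multiple of $T_{-\sigma}$. This multiple depends only on the chosen $K$-maps. To find it, take the $L^2$-form at $t\in i\mathbb R\setminus0$, for which the $v_p$ are orthogonal. The nonzero diagonal coefficients of $Q_\sigma$ displayed above then have sign $-\sigma_1\sigma_2\sigma_3\sigma_4$. ∎

Let $x$ be sorted with $m\ge1$. For $1\le r\le4$, let $\sigma^r$ have minus signs exactly in the last $r$ places. Then $x+\sigma^r\in\Lambda$, and its fourth coordinate is still minimal. Abbreviate $Q_r=Q_{\sigma^r}$, and likewise $s_r,u_r,\pi_r$.

**Lemma 3.4.** (1) *The numbers $u_1-u_2$ and $u_4-u_3$ are positive, and*
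$$\frac{Q_1-Q_2}{u_1-u_2}+\frac{Q_3-Q_4}{u_4-u_3}=B$$
*is a scalar. If $t$ is real and $\max(u_2,u_3)\ge0$, then $B>0$.*

(2) *If $X$ is a subquotient and $X_x\ne0$, then $X_{x+\sigma^r}\neq0$ for some $r$. Consequently $\operatorname{supp}X$ meets $\Phi_4$.*

*Proof.* We have
$$u_1-u_2=4x_3(x_1+x_2-x_4+3),\qquad u_4-u_3=4x_1(x_2+x_3+x_4-3).$$
Lemma 3.2 gives
$$\frac{Q_1-Q_2}{u_1-u_2}=R_1+\pi_2+\alpha u_2,\qquad \frac{Q_3-Q_4}{u_4-u_3}=-R_1-\pi_3+\beta u_3,$$
$$Q_2-Q_3=u_2(R_1+\pi_3)-u_3(R_1+\pi_2),$$
where
$$\alpha=\frac{(x_1+1)(x_2+1)(x_4-1)}{2(x_1+x_2-x_4+3)}>0,\qquad \beta=\frac{(x_2-1)(x_3-1)(x_4-1)}{2(x_2+x_3+x_4-3)}>0.$$
Thus $B=\pi_2-\pi_3+\alpha u_2+\beta u_3$. Moreover,
$$\pi_2-\pi_3=2x_2(x_1+1)(x_3-1)(x_4-1),\qquad u_2-u_3=4x_2(x_1-x_3-x_4+3).$$
Comparing factors, and using $x_1\ge x_2\ge x_3\ge x_4\ge2$, we see that $\pi_2-\pi_3$ exceeds both $\beta(u_2-u_3)$ and $\alpha(u_3-u_2)$. This proves (1).

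Suppose all $Q_r$ vanish on $X_x\neq0$. The first two identities give $B=0$, and they determine $R_1$ on $X_x$. The third then gives $(\alpha+\beta)u_2u_3=0$. So $t$ is real and $\max(u_2,u_3)\geq0$, contradicting (1). The last assertion follows by induction on $m$. ∎

## 4. Composition series

Regard $f=\sum f(p)v_p\in M_x$ as a function on $m+2\mathbb Z$ vanishing for $|p|>m$. For $J\subset\{1,2,3,4\}$, put
$$w(z,p)=\frac{i^p}{\Gamma(\frac{z+1+p}2)\Gamma(\frac{z+1-p}2)},\qquad w_J(p)=\prod_{j\in J}w(x_j,p),$$
$$D_J=\tfrac12\Big(\sum_{j\in J}x_j-\sum_{j\notin J}x_j-t-3\Big).$$
Let $\Delta_J(x)$ consist of the elements of $M_x$ of the form $w_JF$, where $F$ is a polynomial in $p$ of degree at most $D_J$ and of parity $(-1)^{D_J}$. The number $D_J$ is an integer exactly when $t\in\rho_{\mathfrak g}+2\mathbb Z$. For other $t$, put $\Delta_J=0$.

**Theorem 4.1.** *Let $\operatorname{Re}t\ge0$. Each $\Delta_J$ is a submodule of $I(t)$. For each pattern $\mathcal J$ of a label of sign $\varepsilon$, put*
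$$N_{\mathcal J}=I(t,\varepsilon)\cap\bigcap_{J\in\mathcal J}\Delta_J,\qquad X_{\mathcal J}=N_{\mathcal J}\Big/\sum_{J\notin\mathcal J}(N_{\mathcal J}\cap\Delta_J).$$

1. *The $X_{\mathcal J}$ are irreducible and pairwise inequivalent. They are the composition factors of $I(t,\varepsilon)$, each occurring once.*
2. *The multiplicity of $W_\mu$ in $X_{\mathcal J}$ is the number of labels $(\mu+\rho,q)$ of sign $\varepsilon$ and pattern $\mathcal J$.*
3. *The submodules of $I(t,\varepsilon)$ are exactly the sums of the $N_{\mathcal J}$. The factor $X_{\mathcal J'}$ occurs in $N_{\mathcal J}$ if and only if $\mathcal J\subset\mathcal J'$.*

### 4.1. The submodules $\Delta_J$

**Lemma 4.2.** $T_\sigma\Delta_J(x)\subset\Delta_J(x+\sigma)$.

*Proof.* Formula (3.1) reads
$$(T_\sigma f)(p)=\sum_\delta(t+s_\sigma-2\delta p)\prod_{\sigma_j=-1}(\delta x_j-p)\,f(p-\delta).$$
The functional equation of $\Gamma$ gives
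$$w(z,p-\delta)=-\tfrac i2(p+\delta z)w(z+1,p),\qquad(\delta z-p)w(z,p-\delta)=-2i\,w(z-1,p). \tag{4.1}$$
Let $\tau_j=1$ for $j\in J$ and $\tau_j=-1$ otherwise. Let $R=\{j:\sigma_j=\tau_j\}$ and $r=|R|$. Then $T_\sigma(w_Jp^d)$ is a constant times the function $w_J$ at $x+\sigma$, times
$$\sum_\delta(t+s_\sigma-2\delta p)\prod_{j\in R}(p+\delta\tau_jx_j)\,(p-\delta)^d.$$
This polynomial has parity $(-1)^{r+d}$ and degree at most $r+d$. Its coefficient of $p^{r+d}$ is $4(d-D_J)$. So for $d=D_J,D_J-2,\dots$ its degree is at most $D_J+r-2=D_J(x+\sigma)$. ∎

**Lemma 4.3.** *The space $M_x$ has a basis of $w_0$-eigenvectors, indexed by the labels $(x,q)$ with matching signs, such that each $\Delta_J(x)$ is spanned by the vectors whose pattern contains $J$.*

*Proof.* Sort $x$. If $x_i\ge x_j$ have equal parity, then $w(x_j,p)/w(x_i,p)$ is an even polynomial of degree $x_i-x_j$. Hence
$$\Delta_{(J\setminus i)\cup j}(x)\subset\Delta_J(x)\qquad(i\in J,\ j\notin J). \tag{4.2}$$

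Suppose $4\notin J$. If $J\cap O=\emptyset$, then $w_J$ never vanishes on $m+2\mathbb Z$, so $\Delta_J(x)=0$. Otherwise, take $i\in J\cap O$ with $x_i$ least. The support condition says that $F$ is divisible by $w(x_4,p)/w(x_i,p)$. So $\Delta_J(x)=\Delta_{(J\setminus i)\cup4}(x)$. By (4.2), this agrees with the second rule defining patterns.

Suppose $4\in J$. Then $w_J$ is nonzero exactly for $|p|\le m$. So $\Delta_J(x)$ has the basis $w_Jp^d$, with $0\le d\le\min(D_J,m)$ and $d\equiv D_J\pmod 2$. Under $\tau_1\tau_2\tau_3q=m-2d$, these vectors correspond to the labels with $y_\tau$ high. Both have sign $(-1)^{|\mu|/2+m|J|+d}$. The same count shows that the $\varepsilon$-eigenspace has dimension equal to the number of labels of sign $\varepsilon$.

It remains to compare these subspaces within one eigenspace. Only $y_0,y_1,y_2,-y_3,y_3$ can be high. They correspond to $J=1234,124,134,234,14$.

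Every value of $y_0$ at $x$ exceeds every value of the other four. Every value of $y_1$ or $y_2$ exceeds every value of $y_3$. In these comparisons, if the smaller form is high somewhere and the larger is active, the larger gives the whole eigenspace.

Two active forms among $y_1,y_2,-y_3$ differ by $2(x_i-x_j)\equiv0\pmod4$. So their subspaces are nested by (4.2), as are their sets of labels.

Finally, $y_3$ and $-y_3$ are never both high on one label, and we claim that $\Delta_{14}(x)\cap\Delta_{234}(x)=0$. Let $f=w_{14}F=w_{234}F'$. Up to a constant factor, $w_{14}\overline{w_{234}}$ alternates in sign on the $m+1$ points $|p|\le m$. The $m$-th finite difference of $F\overline{F'}$ is therefore a constant times a positive combination of the $|f(p)|^2$. It vanishes, because $\deg F\overline{F'}\le m-t-2$. So $f=0$.

These relations allow us to choose a common adapted basis. ∎

### 4.2. The $K$-types with $m=0$

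For $x,x'\in\Lambda_0$, write $x\to x'$ if $M_{x'}$ lies in the submodule generated by $M_x$. On $\Phi_4$ we have $y_\tau=\tau\cdot x$, formed from the first three coordinates, sorted or not. Let $\mathsf H(x)$ be the set of $\tau$ for which this number is high.

A *move* is a step from $x\in\Phi_4$ to $x'=x+2(\tau_ie_i+\tau_je_j)\in\Phi_4$. Let $k$ be the remaining index. Let $\sigma$ and $\sigma'$ have entries $\tau_i,\tau_j$ at $i,j$, with $\sigma_k=\sigma_4=1$ and $\sigma'_k=\sigma'_4=-1$. Then $x+\sigma\in\Lambda$. By (3.1), $T_{\sigma'}T_\sigma v_0$ is a nonzero multiple of
$$(t+2+\tau_ix_i+\tau_jx_j+x_k)(t+2+\tau_ix_i+\tau_jx_j-x_k)\,v_0.$$
So $x\to x'$ unless some $y_\tau$ drops from $t+2$ to $t-2$.

**Lemma 4.4.** *Two points $x,x'\in\Phi_4$ of equal sign are joined by moves along which every $y_\tau$ is monotone. Hence $\mathsf H(x)\subset\mathsf H(x')$ implies $x\to x'$.*

*Proof.* The vector $d=(x'-x)/2\in\mathbb Z^3$ has even coordinate sum.

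Suppose two coordinates of $d$ are nonzero. Omit an index $k$ with $|d_k|$ least. Among indices in its block with the same $d$-value, omit the last if $d_k>0$ and the first if $d_k<0$. Move the other two coordinates towards $x'$. The tie-breaking rule keeps the new point in $\Lambda$. A form that increases by $4$ in this move has $\tau\cdot d\ge2$. Induction on $\sum|d_i|$ applies.

If only $d_i$ is nonzero, convexity and reversal of paths reduce us to $x'=x+4e_i$. Pass through $x+2e_i+2e_j$, where $x_j$ is the larger of the other two coordinates. ∎

**Proposition 4.5.** *If $x,x'\in\Lambda_0$ have equal sign and $\mathcal J(x)\subset\mathcal J(x')$, then $x\to x'$.*

*Proof.* By Lemma 4.4, we may assume $x\in\Phi_4$ and $x'\in\Phi_3$. On $\Phi_3$ we form $y_\tau$ from the coordinates $1,2,4$. For a fixed sign, $y_\tau$ has the same residue modulo $4$ on both faces.

We have $\mathsf H(x)\subset\mathsf H(x')$. This is immediate for $\tau_3=+$. For $\tau_3=-$, apply the second rule for patterns with $j=3$.

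Also $(--+)\notin\mathsf H(x)$. Otherwise $x_3>x_1+x_2$, so $3$ is a block by itself. Then one of $1,2$, say $1$, lies in $O$. The sets $34$ and $13$ both belong to $\mathcal J(x)\subset\mathcal J(x')$. This gives the incompatible inequalities $x'_4>x'_1+x'_2$ and $x'_1>x'_2+x'_4$.

*Case 1: neither $y_{+++}(x')$ nor $y_{++-}(x')$ is low.* For large $n$, put $z=x+2n(e_1+e_2)$. Then $\mathsf H(x)\subset\mathsf H(z)\subset\mathsf H(x')$.

Apply $T_{++-+}$ to $v_0\in M_z$ exactly $x_3-1$ times. We arrive at a point $z'\in\Phi_3$ with $\mathsf H(z')=\mathsf H(z)$. The resulting coefficient of $v_0$ is a polynomial in $n$. Its leading coefficient is a sum over walks from $p=0$ to $p=0$. All nonzero terms have the same sign, because each walk has $(x_3-1)/2$ downward steps. The walk $0,1,0,1,\dots,0$ contributes a nonzero term. Thus $x\to z\to z'\to x'$.

For the other cases, let $z\in\Phi_3\cap\Phi_4$ be $\rho$ or $\rho+2e_i$, with $i\in\{1,2\}$ a head, chosen to have the sign of $x$. It suffices to prove $\mathsf H(x)=\mathsf H(z)=\emptyset$, since then $x\to z\to x'$.

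*Case 2: $y_{+++}(x')$ is low.* This is clear, since $y_{+++}(z)\le y_{+++}(x')$.

*Case 3: $y_{++-}(x')$ is low.* Now $y_{+++}$ is inactive, and a form with one minus sign is active exactly when that sign is at an index in $O$. No such form is high at $x$, since otherwise $123\in\mathcal J(x)\subset\mathcal J(x')$. The forms $y_{+--}$ and $y_{-+-}$ are smaller than $y_{++-}$ at $x'$. Hence $\mathsf H(x)=\emptyset$.

Next, $\rho_1+\rho_2-1<t$. If $3$ or $4$ has a predecessor in its block, this follows from $y_{++-}<t$ at $x$ or $x'$, respectively. Otherwise we may assume $\rho_2=1$, and averaging $y_{++-}(x),y_{+-+}(x)<t$ gives $\rho_1<t$. Therefore $y_{++-}(z)\le\rho_1+\rho_2+1<t+2$. This bounds every form at $z$ except $y_{+++}$, so $\mathsf H(z)=\emptyset$. ∎

### 4.3. Proof of Theorem 4.1

By Lemma 3.4(2), a submodule is determined by its support in $\Lambda_0$. By Lemmas 4.2 and 4.3 and Proposition 4.5, the submodule generated by $M_x$, for $x\in\Lambda_0$, has the same support in $\Lambda_0$ as $N_{\mathcal J(x)}$. So these two submodules are equal, and every submodule is a sum of such modules.

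Lemma 4.3 gives (2) and the inclusion statement in (3). A nonzero submodule of $X_{\mathcal J}$ meets $\Lambda_0$ in a point of pattern $\mathcal J$, and this point generates $X_{\mathcal J}$. Thus $X_{\mathcal J}$ is irreducible. Different factors have disjoint nonempty supports in $\Lambda_0$, so they are inequivalent. By (2) they exhaust $I(t,\varepsilon)$. ∎

**Corollary 4.6.** *The module $I(t,\varepsilon)$ is reducible exactly when $t\in\rho_{\mathfrak g}+2\mathbb Z$, except that for $\mathfrak f_{4(4)}$ the modules $I(0,+)$ and $I(\pm2,-)$ are irreducible.*

*Proof.* For other $t$, all patterns are empty. So let $t\in\rho_{\mathfrak g}+2\mathbb Z$. Fix a sign and a head carrying the largest coordinate. Then $y_3$ runs through a full residue class modulo $4$, and changing the parity of $\rho_j$ at the head changes this class. If $y_3$ or $-y_3$ is active, there are at least two patterns.

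This covers odd $\rho_{\mathfrak g}$. It also covers $\mathfrak{so}(d_1,d_2)$ with $d_1+d_2$ odd, where heads of both parities exist.

There remains $\mathfrak f_{4(4)}$ with $y_0$ active. In the original numbering, the other active forms on $\Lambda_0$ are $\pm(x_2-x_3+x_k)$, with $k\in\{1,4\}$. The number in parentheses is less than $y_0$ and takes every positive active value. So there is a single pattern exactly when $t\le2$. ∎

For example, let $\mathfrak g=\mathfrak e_{7(7)}$ or $\mathfrak e_{8(8)}$, with $t$ odd. Both modules are uniserial, with filtrations
$$\{y_3>t\}\subset\{y_0>t\}\subset I(t,\varepsilon),\qquad\{-y_3>t\}\subset\{y_2>t\}\subset\{y_1>t\}\subset I(t,-\varepsilon),$$
where $\varepsilon=(-1)^{(t-\rho_{\mathfrak g})/2}$. Repeated terms are omitted.

## 5. Unitary constituents

For $\operatorname{Re}t=0$ all constituents are unitary, so let $\operatorname{Re}t>0$. The labels with $y_0$ low form a finite-dimensional constituent. It is unitarizable only when it is trivial, that is, for $t=\rho_{\mathfrak g}$. All other constituents are infinite-dimensional.

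Call $\tau\in\{\pm\}^3$ *admissible* at $x\in\Phi_4$ if $x+(\tau,1)\in\Lambda$, and similarly on the other faces.

### 5.1. A criterion

**Theorem 5.1.** *An infinite-dimensional constituent $X$ is unitarizable if and only if $t$ is real and*
$$|y_\tau(x)+2|\ge t\quad\text{for all }x\in\Lambda_0\cap\operatorname{supp}X\text{ and all admissible }\tau. \tag{U}$$

*Proof.* For $x\in\Phi_4$ and $\sigma=(\tau,1)$, Lemmas 3.2 and 3.3 give
$$H(T_\sigma v_0,T_\sigma v_0)=\eta'\big((y_\tau+2)^2-t^2\big)H(v_0,v_0),\qquad\eta'>0. \tag{5.1}$$
This proves necessity. Now assume that $t$ is real and that (U) holds.

*Step 1: existence of a form.* The modules $I(t,\varepsilon)$ and $I(-t,\varepsilon)$ have the same character [Kn, Ch. X]. So the Hermitian dual of $X$ is a constituent of $I(t,\varepsilon)$ with the same $K$-types as $X$. By Theorem 4.1 it is $X$. Hence $X$ has a nondegenerate invariant Hermitian form $H$.

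*Step 2: $\max(u_2,u_3)\ge0$ at each sorted $x\in\operatorname{supp}X$ with $m\ge1$.* Suppose not, and let $(x,q)$ be a label of $X$. We have $s_2=y_1(x,m)+2$ and $s_3=y_3(x,-m)+2$, so $|y_3(x,q)+2|<t$. The point
$$x^\circ=(x_1-q,\ x_2-q,\ x_3-q,\ 1)\in\Phi_4 \tag{5.2}$$
has the same $y_1,y_2,y_3$ as $(x,q)$, and the same $y_0$ modulo $4$.

If $y_0(x^\circ)$ is not low, then $x^\circ\in\operatorname{supp}X$. For $q<m$, the admissible sign vector $(+--)$ violates (U) at $x^\circ$. For $q=m$, we have $y_1+2<t$. Then $x^\circ+2(e_1+e_2)$ lies in $\operatorname{supp}X$, and $(--+)$ violates (U) there.

If $y_0(x^\circ)$ is low, then only $y_0$ is high on $(x,q)$. The point $x^\circ+2n(e_1+e_2)$ with $y_0=t+2$ has this same pattern, and $(--+)$ violates (U) there.

*Step 3: definiteness.* By Lemma 4.4, any two points of $\Phi_4\cap\operatorname{supp}X$ are joined by moves within this set. The intermediate multiplicity spaces have $m=1$, so they are one-dimensional in each sign. By (5.1), $H$ has constant sign on $\Phi_4\cap\operatorname{supp}X$, say positive.

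We induct on $m$ in the region where $x_4$ is minimal. By Lemma 3.3 and the induction hypothesis, $H(f,Q_rf)\ge0$ for $r=1,3$, and $H(f,Q_rf)\le0$ for $r=2,4$. Lemma 3.4(1) gives $B\,H(f,f)\ge0$, and $B>0$ by Step 2. Being nondegenerate, $H$ is positive definite on this region.

The same holds, with some sign, for every end in place of $4$. By Lemma 3.4(2), a region meets the support only if its face does. The support is connected by steps $\sigma$. Two consecutive points share a minimal index, since coordinates at ends have equal parity. So all the signs agree. ∎

### 5.2. The classification

**Theorem 5.2.** *For $t>0$, the unitarizable constituents are exactly the following.*

(a) *The trivial representation, at $t=\rho_{\mathfrak g}$.*

(b) *All constituents for $t\le1$, if $\rho_{\mathfrak g}$ is odd. All constituents of $I(t,+)$ for $t\le2$, if $\mathfrak g=\mathfrak f_{4(4)}$.*

(c) *For $t\in\rho_{\mathfrak g}+2\mathbb Z$ and each head $j$, the constituent formed by the labels with $x_j$ maximal and $y_3$ high. Also the constituent formed by the labels with $-y_3$ high, unless $\mathfrak g=\mathfrak{so}(d_1,d_2)$ with $d_1+d_2$ odd.*

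(d) *For $t=2$, $\rho_{\mathfrak g}$ even, and each head $j$, the constituent formed by the labels with $x_j$ maximal and $y_3=0$.*

(e) *Let $\{i,j\}$ be either the first two indices of a block, with $b=a$, or two heads with $\rho_i\equiv\rho_j\pmod2$, with $b=0$. Let $\{k,l\}$ be the complement. Exclude the case where $\{i,j\}$ belongs to one factor of $\mathfrak k=\mathfrak{so}(d_1)\oplus\mathfrak{so}(d_2)$ and the other factor has odd $d$. At $t=b+\rho_k+\rho_l+1$, the multiplicity-free constituent with $K$-types*
$$|x_i-x_j|=b,\qquad\mu_k=\mu_l,\qquad\min(x_i,x_j)>\max(x_k,x_l).$$

(f) *The multiplicity-free constituents with the following $K$-types, $m\ge0$:*

- $\mu=(m,m,m,m)$, *at $t=4a+3$ for split type $E$, and at $t=3$ for $\mathfrak{so}(4,4)$;*
- $\mu=(m+a;m,m,m)$, *at $t=2a+3$ for quaternionic type $E$.*

*Proof.* By (2.1) and the three data recorded by a pattern, each set of labels in (c) and (d) is the full set of labels with one pattern and one sign.

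Let $X$ be infinite-dimensional and satisfy (U). The *ray* of a sorted $x\in\Lambda_0$ consists of the points $x+2n(e_1+e_2)$, $n\ge0$. Only $y_0$ and $y_1$ change along it.

*Case 1: $\operatorname{supp}X$ contains a ray on which $y_2$ is not low.* Go far along the ray, and then add multiples of $2(e_1+e_3)$. We remain in $\operatorname{supp}X$ and reach points with the same $y_3$, with $y_0,y_1,y_2$ arbitrarily large, and with every $\tau$ admissible.

Suppose neither $y_3$ nor $-y_3$ is high. Using the moves $\pm2(e_2+e_3)$, we see that $y_3+2$ takes on $\operatorname{supp}X$ every value of its residue class modulo $4$ in $(-t,t)$. By (U) there is no such value. So either $\rho_{\mathfrak g}$ is odd and $t\le1$, or $t\le2$ and $y_3\equiv0\pmod4$.

In the latter case, $t=2$ gives (d). If $t<2$, then $X=I(t,\varepsilon)$, and the congruence must hold for every head. This leaves only $\mathfrak f_{4(4)}$ with $\varepsilon=+$.

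If $y_3$ or $-y_3$ is high, we obtain (c), apart from its stated exception. In that exception, the pattern with $-y_3$ high also occurs on rays with $y_2$ large whose maximal index is a head of the other parity. There $\pm y_3$ are inactive and $t\geq2$ is even, which the preceding argument excludes.

Conversely, (U) holds in (c), since all $|y_\tau|\ge t+2$. It holds in (b) for odd $\rho_{\mathfrak g}$, by parity. In the remaining cases of (b) and (d), it could fail only if $y_\tau=-2$.

- In (d) we have $y_2=2x_3$, $y_1=2x_2$ and $y_0\geq4$.
- For $\mathfrak f_{4(4)}$ with $\varepsilon=+$, the forms congruent to $2$ modulo $4$ are $\pm y_0$, with $y_0\ge6$, and the two forms in the proof of Corollary 4.6.

In both cases, $y_\tau=-2$ requires lowering a coordinate equal to $1$. This is inadmissible.

*Case 2: $\operatorname{supp}X$ contains a ray on which $y_2$ is low.* Then $t\ge3$. Apply (U) far out on the ray.

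- The sign vector $(+-+)$ is admissible, so $y_2=t-2$.
- We have $|y_3+2|<t$, so $(+--)$ is inadmissible. Thus $\mu_3=0$.
- Applying (U) to $(-++)$, either $x_1=x_2$, or $1$ is the predecessor of $2$ and $\mu_1=\mu_2$.

So $\{1,2\}$ and $t$ are as in (e), except possibly for the exclusion.

Conversely, consider the line containing such a ray. Every move other than $\pm2(e_1+e_2)$ either leaves $\Lambda$ or makes $y_2$ or $-y_3$ high. All points of the line with $x_2>x_3$ have the same pattern, and a point with $x_2=x_3$ has a different one.

At the points with $x_2>x_3$, condition (U) can fail only for $(--+)$. It fails exactly when $x_2=x_3+1$ and $\mu_1,\mu_2\ge2$. By Table 1, such a point exists exactly in the excluded case. In all other cases, Lemma 4.4 shows that these points form $\Phi_4\cap\operatorname{supp}X$.

For a label of $X$ with $x_4$ minimal, the point (5.2) must lie on this line. This forces $q=m$ and $x=x^\circ+m(1,1,1,1)$. The same argument applies to index $3$ if it is an end. The coordinates $x_1,x_2$ are never minimal on these $K$-types, so connectedness of the support rules out other regions. This proves (e).

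*Case 3: $\operatorname{supp}X$ contains no ray.* Then $y_1$ is low at every $x\in\Lambda_0\cap\operatorname{supp}X$, for every sorting.

The moves $2(e_1+e_2)$, $2(e_1+e_3)$ and $2(e_2+e_3)$ raise $y_1$, $y_2$ and $-y_3$, respectively. Suppose such a move stays in $\Lambda$ and the raised form is less than $t-2$ at $x$. Then the new point has the same pattern and violates (U). Thus $y_1=t-2$, and:

(i) $x_2=x_3$, or $2$ is the predecessor of $3$ and $\mu_2=\mu_3$;

(ii) $x_1=x_3$, or $1$ is the predecessor of $2$ or $3$, with equal $\mu$-coordinates.

Applying (U) at $x$ also gives:

(iii) $\mu_2\mu_3=0$, and $(--+)$ is inadmissible.

For split type $E$, these conditions force $\mu=0$. If $x_1=x_3$, then two of $1,2,3$ are blocks by themselves. Condition (iii), for all sortings, gives $x=(1,1,1,1)$ and $\mathfrak g=\mathfrak{so}(4,4)$. If $\{1,2,3\}$ is a block, then $\mu=0$, and interchanging $3$ and $4$ contradicts (i).

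In the remaining cases $x_2=x_3$. We may assume that $1$ precedes $2$, that $\mu_1=\mu_2$, and that $3$ is the head of another block. Condition (iii) gives $\mu_2=0$. For quaternionic exceptional $\mathfrak g$, this means $\mu=(a;0,0,0)$ in the original numbering, with $a$ even. For orthogonal $\mathfrak g$ it gives $x=(\rho_1,1,1,1)$, and interchanging $2$ and $4$ contradicts (ii).

The three surviving points are those of (f) with $m=0$, and $t=y_1+2$. At each of them (U) holds, and every move changes the pattern. The $K$-types follow from (5.2), as in Case 2. ∎

**Corollary 5.3.** *For real $t\ne0$, the module $I(t,\varepsilon)$ is irreducible and unitarizable exactly in the following cases:*

- $|t|<1$ *and either sign, for $\mathfrak g$ of type $E$ or $\mathfrak{so}(d_1,d_2)$ with $d_1+d_2$ even;*
- $|t|<2$ *and $\varepsilon=+$, for $\mathfrak f_{4(4)}$.*

## Appendix A. The product formula and a table

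### A.1. Products of matrix coefficients

**Proposition A.1.** *There are bases $v_p$ and nonzero $K$-maps $\Psi_\sigma:\mathfrak p^{\mathbb C}\otimes W_\mu\to W_{\mu+\sigma}$, for $x+\sigma\in\Lambda$, such that, as functions on $K$,*
$$v_\delta(\xi)\,v_p(v)=\sum_\sigma\prod_{\sigma_j=-1}\big(\delta(x_j-1)-p\big)\,v_{p+\delta}\big(\Psi_\sigma(\xi\otimes v)\big).$$

*Proof.* Let $K^*=UA^*N^*$ be the noncompact dual of $K$, taken inside the simply connected complex group. Thus $U$ covers $L_1$. Let $M^*=Z_U(A^*)$. On $M^*$ we have $\chi^2=1$, and $\chi(\exp\pi i\beta_j^\vee)=-1$.

For $x\in\mathbb C^4$, the functions $f_l(u\,g\,n)=\chi(u)^{-l}g^{-x-\rho}$, with $l$ of fixed parity, lie in one principal series $\Pi_x$ of $K^*$. Let $E_{l,p}(x;g)$ be the coefficient of $f_p$ in $\Pi_x(g)f_l$. It is entire in $x$.

We use the rank-one factorization of intertwining operators and Langlands' limit formula [Kn, Ch. VII]; see also [S, Sh]. The roots $(\beta_i\pm\beta_j)/2$ contribute factors independent of $l$. The root $\beta_j$ contributes the $SL_2(\mathbb R)$ factor, a multiple of $w(x_j,l)$ by a function of $x_j$. Consequently, if $x'$ is obtained from $x$ by changing the sign of $x_j$, then
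$$E_{l,p}(x')=\frac{w(x_j,p)}{w(x_j,l)}E_{l,p}(x). \tag{A.1}$$
For $\operatorname{Re}x$ strictly dominant, as $g\to\infty$ in the positive chamber of $A^*$, the function $g^{\rho-x}E_{l,p}(x;g)$ tends to
$$c_l(x)=C\prod_j\frac{2^{-x_j}\Gamma(x_j)}{\Gamma(\frac{x_j+1+l}2)\Gamma(\frac{x_j+1-l}2)}\prod_{i<j,\,\pm}\frac{\Gamma(\frac{x_i\pm x_j}2)}{\Gamma(\frac{x_i\pm x_j+a}2)}. \tag{A.2}$$
Here and below, pairs $i<j$ lie in one block.

For generic $x$, the module $\mathfrak p^{\mathbb C}\otimes\Pi_x$ is a direct sum of principal series with parameters $x+\lambda$, where $\lambda$ is a restricted weight of $\mathfrak p^{\mathbb C}$. Let $\delta'=\pm1$. A summand containing the $U$-type $\chi^{l+\delta'}$ has all $\lambda_j$ odd. Since $\|\lambda\|\le\|\gamma\|$, it is an extremal weight $\sigma$, of multiplicity one. Hence
$$E_{\delta',\delta}(\gamma+\rho)\,E_{l,p}(x)=\sum_\sigma C_\sigma(x)\,E_{l+\delta',p+\delta}(x+\sigma), \tag{A.3}$$
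with uniquely determined meromorphic coefficients.

The limit (A.2) gives
$$C_{++++}=\kappa(x)\prod_j(x_j+1+\delta'l),\qquad\kappa(x)=C'\prod_jx_j^{-1}\prod_{i<j}\frac{x_i+x_j+a}{x_i+x_j},\quad C'\ne0.$$
Write $\sigma x=(\sigma_jx_j)_j$. Then (A.1) and (4.1) give
$$C_\sigma=\kappa(\sigma x)\prod_{\sigma_j=1}(x_j+1+\delta'l)\prod_{\sigma_j=-1}(-\delta')\big(\delta(x_j-1)-p\big).$$

Now specialize to $x\in\Lambda$ and $|l|,|p|\le m$. No coefficient has a pole. The representation $W_\mu$ is a quotient of $\Pi_x$. Define $v_p(v)(k)$ as the coefficient of $f_p$ in $k^{-1}v$, so that $v_p(f_l)(k)=E_{l,p}(x;k^{-1})$.

If $\mu+\sigma$ violates the order in a block, then $\kappa(\sigma x)=0$. If it respects the order but $|p+\delta|>\min(\mu_j+\sigma_j)$, then a factor $\delta(x_j-1)-p$ vanishes. If $x+\sigma\in\Lambda$, then $\kappa(\sigma x)\ne0$.

The product $v_\delta(\xi)v_p(v)$ is a section of $\chi^{p+\delta}$. The same parity and length argument shows that it involves only the types $W_{\mu+\sigma}$. Each of these occurs at most once in $\mathfrak p^{\mathbb C}\otimes W_\mu$. By Schur's lemma, it suffices to evaluate at $f_{\delta'}\otimes f_l$ with $l,l+\delta'\in\{0,1\}$. Formula (A.3) then gives the assertion, with the nonzero factors independent of $(p,\delta)$ absorbed in $\Psi_\sigma$. ∎

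### A.2. Table

Semicolons separate the blocks. The last column counts the patterns for large $t\in\rho_{\mathfrak g}+2\mathbb Z$. It gives the lengths of $I(t,\varepsilon)$ and $I(t,-\varepsilon)$, where $\varepsilon=(-1)^{(t-\rho_{\mathfrak g})/2}$.

| $\mathfrak g$ | $\rho$ | lengths |
|---|---|---|
| $\mathfrak e_{6(6)}$, $a=1$ | $(4,3,2,1)$ | 4, 3 |
| $\mathfrak e_{7(7)},\mathfrak e_{8(8)}$, $a=2,4$ | $(1+3a,1+2a,1+a,1)$ | 3, 4 |
| $\mathfrak f_{4(4)}$, $a=1$ | $(1;3,2,1)$ | 3, 6 |
| $\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$, $a=2,4,8$ | $(1;1+2a,1+a,1)$ | 4, 6 |
| $\mathfrak{so}(4,4)$ | $(1;1;1;1)$ | 6, 12 |
| $\mathfrak{so}(4,d)$, $d\ge6$ even | $(1;1;d-3,1)$ | 5, 9 |
| $\mathfrak{so}(4,d)$, $d\ge5$ odd | $(1;1;d-3,1)$ | 4, 7 |
| $\mathfrak{so}(d_1,d_2)$, $d_i\ge5$, both even | $(d_1-3,1;d_2-3,1)$ | 4, 7 |
| the same, exactly one odd | the same | 4, 5 |
| the same, both odd | the same | 5, 4 |

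*Table 1.*

## References

[BK] R. Brylinski, B. Kostant, *Minimal representations of $E_6$, $E_7$, and $E_8$ and the generalized Capelli identity*, Proc. Natl. Acad. Sci. USA 91 (1994).

[BOO] T. Branson, G. Ólafsson, B. Ørsted, *Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup*, J. Funct. Anal. 135 (1996).

[FHWZ] J. Frahm, R. van Haastrecht, C. Weiske, G. Zhang, *On the degenerate principal series of $G_{2(2)}$ induced from a Heisenberg parabolic subgroup*, arXiv:2601.20344.

[FWZ] J. Frahm, C. Weiske, G. Zhang, *Heisenberg parabolically induced representations of Hermitian Lie groups*, Parts I and II, arXiv:2209.04273, 2304.05663.

[GW] B. Gross, N. Wallach, *On quaternionic discrete series representations, and their continuations*, J. Reine Angew. Math. 481 (1996).

[H] R. van Haastrecht, *Induced representations from the Heisenberg parabolic subgroup of $SL(n+2,\mathbb R)$*, arXiv:2610.40102.

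[HS] H. Halawi, A. Segal, papers on degenerate principal series of $p$-adic $E_6$, $E_7$ and $E_8$, arXiv:1811.02974, 1911.12570, 2206.05667.

[HT] R. Howe, E.-C. Tan, *Homogeneous functions on light cones*, Bull. Amer. Math. Soc. 28 (1993).

[Kn] A. Knapp, *Representation Theory of Semisimple Groups*, Princeton University Press, 1986.

[LL] S. T. Lee, H. Y. Loke, *Degenerate principal series representations of $U(p,q)$ and $Spin_0(p,q)$*, Compositio Math. 132 (2002).

[S] H. Schlichtkrull, *One-dimensional $K$-types in finite dimensional representations of semisimple Lie groups*, Math. Scand. 54 (1984).

[Sh] N. Shimeno, *Eigenspaces of invariant differential operators on a homogeneous line bundle on a Riemannian symmetric space*, J. Fac. Sci. Univ. Tokyo 37 (1990).

[V] L. Vretare, *Elementary spherical functions on symmetric spaces*, Math. Scand. 39 (1976).

[Z22] G. Zhang, *Principal series of Hermitian Lie groups induced from Heisenberg parabolic subgroups*, arXiv:2105.05568.

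[Z] G. Zhang, *Principal series of quaternionic and real split exceptional Lie groups induced from Heisenberg parabolic subgroups*, arXiv:2309.05980.
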